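# Short proofs of the flatness and of the solution formulas for the KZB equations in higher genus

Claude

*Autonomous unpublished manuscript*

## Introduction

The Knizhnik–Zamolodchikov–Bernard (KZB) connection on conformal blocks is in general only projectively flat ([TUY]; see [Lo] for a concise account). Enriquez and Felder showed in [EF2] that a marked non-Weierstrass point singles out a flat representative. For $\mathfrak{sl}_2$, they solved the resulting equations in the functional form introduced in [EF1], where the unknown depends on $\lambda\in\mathbb C^g$ and on $N$ points of the curve.

Their result has three parts: flatness ([EF2], Thm. 1.1), the classification of flat sections for $N=0$ (Thms. 4.1 and 5.1, which they call their main results), and integral formulas for $N>0$ (Thm. 6.1). We give short proofs of all three, without using any lemma of [EF2]. Some printed formulas need correcting, as explained in Remarks 1 and 3.

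### Flatness

The proof in [EF2] expands the curvature in dual bases. We observe instead that the normalized Sugawara tensor depends on the curve only through a projection, and that changing the projection adds a trace. The curvature then has the form $\operatorname{tr}(UU')-\operatorname{tr}(U'U)$ (Thm. 1.1). Such traces are due to Tate [Ta], and their use on moduli spaces to [ADKP, BS].

### Reduction to the heat equation

In [EF2], the terms of the $N=0$ equation are integrated one at a time through theta-function identities. Two factors $\alpha,\beta$ of the solution are only shown to exist, as a consequence of flatness.

We replace these computations by Cauchy's formula (Lemma 2.1) and a second-order Taylor expansion (Lemma 2.2). The change of unknown made in [EF2] then gives the classification (Thm. 3.1). This proof does not use flatness. It also gives $\alpha$ and $\beta$ in closed form, and confirms the formula for $\alpha$ conjectured in [EF2].

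Variational formulas like those of sect. 2 go back to Rauch. For other deformation schemes, Fay [Fay2] and Kokotov–Korotkin [KK] treat the prime form, the Riemann constants and the quantity $\beta/W$ below, and the form $\nu$ appears in their work. The shape of the answer is that of chiral bosonization [VV].

### Integral formulas

As in [EF2], and as in [FV] in genus one, solutions with $N>0$ are integrals of solutions with $N=0$ over auxiliary points (Thm. 4.1). We replace the global commutator computation of [EF2] by the local screening identity (14), familiar from free field constructions ([FFR, KT]).

## 1. Flatness outside the Weierstrass locus

**Notation.** Set $\mathcal K=\mathbb C((t))$ and $\mathcal O=\mathbb C[[t]]$. The residue of a form $\omega$ at $t=0$ is $\langle\omega\rangle$. For a vector field $\xi$, we write $\xi(\phi)$ for the derivative of a function, $\xi\omega$ for the contraction, and $L_\xi$ for the Lie derivative. The operator $\chi\mapsto\langle\chi\omega\rangle\phi$ on $\mathcal K$ is denoted $\phi\otimes\omega$.

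### 1.1. The moduli space

Let $\mathcal M$ parametrize systems $m=(X,P_0,t,P_i,v_i)$. Here $X$ is a curve of genus $g$, $t$ is a formal coordinate at a non-Weierstrass point $P_0$, and $v_1,\dots,v_n$ are nonzero tangent vectors at further distinct points $P_1,\dots,P_n$. Let $R\subset\mathcal K$ be the ring of regular functions on $X-P_0$.

We use the standard description of the tangent spaces ([ADKP, BS]). Each $\xi\in\mathcal K\partial_t$ gives a vector field $\partial_\xi$ on $\mathcal M$, which moves $R$ to $(1+\epsilon\xi)R$. These fields span the tangent spaces and satisfy $[\partial_\xi,\partial_\eta]=-\partial_{[\xi,\eta]}$. The field $\partial_\xi$ vanishes at $m$ exactly when $\xi$ is regular on $X-P_0$ with double zeros at the $P_i$.

The deformation $\partial_\xi$ is trivial on $(X-P_0,P_i,v_i)$. For a function or form $\phi$ depending on $m$, let $\delta\phi$ be its derivative in this trivialization, and let $\partial_\xi\phi$ be the derivative of its Laurent series at $P_0$. Then
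$$\partial_\xi\phi=\delta\phi+L_\xi\phi,\qquad \partial_\xi\big(\phi(P_i)\big)=(\delta\phi)(P_i).\tag{1}$$

### 1.2. The connection

Let $\bar{\mathfrak g}$ be a semisimple Lie algebra, with an invariant form whose Casimir element acts by $2h^\vee$ in the adjoint representation. Let $\mathbb V$ be a module over its affine algebra, of level $k$:
$$[x[\phi],y[\chi]]=[x,y][\phi\chi]+k(x,y)\langle\chi\,d\phi\rangle .$$
We assume that each vector is killed by some $\bar{\mathfrak g}[t^j\mathcal O]$, and that $\kappa=k+h^\vee\ne0$. Put $c=k\dim\bar{\mathfrak g}/\kappa$. Place arbitrary $\bar{\mathfrak g}$-modules $V_i$ at the $P_i$, and let $\mathcal B$ be the sheaf of $\bar{\mathfrak g}[R]$-invariant linear forms on $\mathbb V\otimes\bigotimes_iV_i$.

Since $P_0$ is not a Weierstrass point, the gap theorem gives
$$\mathcal K=R\oplus\mathcal K^{in},\qquad \mathcal K^{in}=\mathbb Ct^{-g}\oplus\dots\oplus\mathbb Ct^{-1}\oplus t\mathcal O .$$
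The two projections are $p=\sum r^j\otimes\omega_j$ and $q=\sum r_j\otimes\omega^j$. Here $r_j$ and $\omega_j$ run over the monomials in $\mathcal K^{in}$ and in its annihilator, and $\omega^j$, $r^j$ are the dual bases of $H^0(X-P_0,\Omega_X)$ and $R$. With $x$ running over an orthonormal basis of $\bar{\mathfrak g}$, define operators on $\mathbb V$ by
$$B(\phi,\chi)=\frac1{2\kappa}\sum_xx[\phi]x[\chi],\qquad T_\xi=\sum_j\big(B(r^j,\xi\omega_j)+B(\xi\omega^j,r_j)\big).$$

**Theorem 1.1** ([EF2], Thm. 1.1). *The formula $\nabla_\xi\psi=\partial_\xi\psi-\psi\circ T_\xi$ defines a flat connection on $\mathcal B$.*

Say that an operator $U$ has type I if it can be written $\sum\phi_j\otimes\gamma_j$ with $\gamma_j\to0$, and type II if it can be so written with $\phi_j\to0$. In these respective cases, set
$$Q^{\rm I}_\xi(U)=\sum B(\phi_j,\xi\gamma_j),\qquad Q^{\rm II}_\xi(U)=\sum B(\xi\gamma_j,\phi_j).$$
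On a given vector, the second argument of $B$ matters only modulo a power of $t$. So each sum is finite there and depends only on $U$. We have $T_\xi=Q^{\rm I}_\xi(p)+Q^{\rm II}_\xi(q)$.

**Lemma 1.1.** *If $U$ has both types, then $Q^{\rm I}_\xi(U)-Q^{\rm II}_\xi(U)=\frac c2\operatorname{tr}(\xi U)$. Here $\xi$ acts as a derivation, and the trace is taken in the basis of monomials.*

*Proof.* For some $l$, the operator $U$ kills $t^l\mathcal O$ and has image in $t^{-l}\mathcal O$. Thus $U=\sum_{i,j\ge-l}a_{ij}\,t^i\otimes t^jdt$, and on a given vector only finitely many terms contribute to either side. For a single term, the claim is
$$B(\phi,\xi\gamma)-B(\xi\gamma,\phi)=\tfrac c2\langle\xi(\phi)\gamma\rangle,$$
which is the commutation relation. ∎

The usual Sugawara operator is obtained by replacing $p$ with the projection $p_0$ onto $t^{-1}\mathbb C[t^{-1}]$ along $\mathcal O$. By the lemma, it differs from $T_\xi$ by a scalar. Hence $T_\xi$ satisfies the classical relation
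$$[T_\xi,x[\phi]]=-x[\xi(\phi)].\tag{2}$$

### 1.3. Proof of Thm. 1.1

*The connection is well defined.* This step follows [EF2]. If $\psi\circ Z=0$ identically, then for any derivation $\partial$ and operator $Y$,
$$(\partial\psi-\psi Y)\circ Z=-\psi\circ(\partial Z+[Y,Z]).\tag{3}$$
By (1) and (2), $\partial_\xi+\operatorname{ad}T_\xi$ sends the action of $x[\phi]$, $\phi\in R$, to that of $x[\delta\phi]$. So $\nabla_\xi\psi$ is invariant.

Now suppose that $\partial_\xi$ vanishes at $m$. We must show that $\psi\circ T_\xi=0$. Let $R_0\subset R$ be the ideal of the points $P_i$. Choose $\phi_i\in R$ with $\phi_i(P_{i'})=\delta_{ii'}$, and set $U\chi=\sum_i(p\chi)(P_i)\phi_i$. Since $\operatorname{tr}(\xi U)=\sum_i\xi(\phi_i)(P_i)=0$, we have
$$T_\xi=Q^{\rm I}_\xi(p-U)+Q^{\rm II}_\xi(q+U).$$
The functions occurring in $p-U$ lie in $R_0$. The forms occurring in $q+U$ annihilate $R_0$. By Serre duality they are forms on $X-P_0$ with at most simple poles at the $P_i$, so their products with $\xi$ lie in $R_0$. Every term of $T_\xi$ therefore begins with an element of $\bar{\mathfrak g}[R_0]$, and $\psi\circ T_\xi=0$.

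*The curvature vanishes.* We have $([\nabla_\xi,\nabla_\eta]+\nabla_{[\xi,\eta]})\psi=-\psi\circ C$, where
$$C=\partial_\xi T_\eta-\partial_\eta T_\xi+[T_\xi,T_\eta]+T_{[\xi,\eta]}.$$
The kernel of $p$ is fixed, and differentiating $p\phi=\phi$ for $\phi\in R$ gives $\partial_\xi p=q\xi p=-\partial_\xi q$. By Lemma 1.1,
$$\partial_\xi T_\eta=\tfrac c2\operatorname{tr}(\eta q\xi p).$$
For either type, (2) and the Leibniz rule give $[T_\xi,Q_\eta(U)]=-Q_{[\xi,\eta]}(U)-Q_\eta([\xi,U])$. Since $[\xi,p]=-[\xi,q]=q\xi p-p\xi q$, Lemma 1.1 also gives
$$[T_\xi,T_\eta]+T_{[\xi,\eta]}=\tfrac c2\operatorname{tr}(\eta p\xi q-\eta q\xi p).$$
Therefore
$$C=\tfrac c2\big(\operatorname{tr}(\eta p\cdot\xi q)-\operatorname{tr}(\xi q\cdot\eta p)\big).$$
Both traces equal $\sum_{i,j}(\eta p)_{ij}(\xi q)_{ji}$, because this sum is finite. Indeed, the first factor vanishes for $j\gg0$ and the second for $j\ll0$, uniformly in $i$. For fixed $j$, the first vanishes for $i\ll0$ and the second for $i\gg0$. So $C=0$. ∎

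## 2. Green functions and their variations

From now on $g\ge1$. We work locally on $\mathcal M$, with cycles $A_a,B_a$ and with lifts of the marked points to the universal cover $\tilde X$. Differentials at $P_0$ and $P_i$ are evaluated on $v_0=\partial_t$ and $v_i$.

### 2.1. Theta-functions

Normalize the holomorphic forms by $\int_{A_a}\omega_b=2\pi i\delta_{ab}$, and set
$$\tau_{ab}=\int_{B_a}\omega_b,\qquad I_a(z)=\int_{P_0}^z\omega_a,\qquad\Theta(x)=\sum_{\mathbf m\in\mathbb Z^g}e^{\frac12\mathbf m\tau\mathbf m+\mathbf mx}.$$
Let $\varepsilon\in\mathbb C^g$ lift $(g-1)P_0-\Delta$, where $\Delta$ is the Riemann class. We use two classical facts ([Fay1]).

* For $z$ generic, and for $z=P_0$, the function $w\mapsto\Theta(\varepsilon+I(z)-I(w))$ has divisor $z+(g-1)P_0$.
* The prime form $E(z,w)=(z-w)\big(1+O((z-w)^2)\big)/\sqrt{dz\,dw}$ is antisymmetric and vanishes only on the diagonal. Up to sign, its multipliers in $z$ are $1$ along $A_a$ and $e^{-\tau_{aa}/2-I_a(z)+I_a(w)}$ along $B_a$.

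Define nonzero numbers $\beta$ and $W$ by
$$\Theta(\varepsilon-I(z))=\beta\,t(z)^g+\cdots,\qquad W=\det\big(\langle t^{-j}\omega_a\rangle\big)_{1\le j,a\le g}.$$
Up to a constant, $W$ is the Wronskian at $P_0$. Both numbers depend on $t$ only through $v_0$, with degrees $g$ and $g(g+1)/2$. Set
$$\mathcal E(z,w)=\frac{E(z,w)}{E(z,P_0)E(P_0,w)},\qquad s(z)=\frac{\Theta(\varepsilon-I(z))}{\beta\,E(z,P_0)},\qquad\nu=s^2 .$$
The function $\mathcal E(\cdot,w)$ and the one-form $\nu$ have trivial $A$-multipliers, and their $B_a$-multipliers are $e^{I_a(w)}$ and $e^{2\varepsilon_a}$. The form $\nu$ has no zeros or poles away from $P_0$. At $P_0$,
$$I_a=O(t),\qquad\mathcal E(\cdot,w)=t^{-1}(1+O(t)),\qquad\nu=t^{2g-2}(1+O(t))\,dt.\tag{4}$$

We also set
$$G(z,w)=d_z\log\mathcal E(z,w),\qquad r_a(z)=-(\partial_a\log\Theta)(\varepsilon-I(z)),$$
$$\bar G(z,w)=G(z,w)+\sum_a\omega_a(z)r_a(w),\qquad\rho=\sum_a\omega_a\,dr_a,\qquad D\omega=\nu\,d(\omega/\nu).$$
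The form $G(\cdot,w)$ has residues $1,-1$ at $w,P_0$ and zero $A$-periods. It gains $\omega_a$ when $w$ goes around $B_a$. The function $r_a$ has a pole of order at most $g$ at $P_0$, zero $A$-periods, and $B_b$-period $-\delta_{ab}$. Thus $\bar G$ is single-valued.

We abbreviate
$$G_i=G(\cdot,P_i),\quad\nu_i=\nu(P_i),\quad\mathcal E_{ij}=\mathcal E(P_i,P_j)\ \ (i\neq j),\quad\mathcal E_{ii}=E(P_0,P_i)^{-2}.$$

### 2.2. Variational formulas

Let $R'$ be the space of meromorphic functions on $\tilde X$ with poles only over $P_0$, zero $A$-periods and constant $B$-periods.

**Lemma 2.1.** *For $u,u'\in R'$, we have $u(P)=-\langle u\,G(\cdot,P)\rangle$ and $\langle u\,du'\rangle=0$. The $B_a$-period of $u$ is $-\langle u\omega_a\rangle$.*

*Proof.* Integrate $u\,G(\cdot,P)$ and $u\,du'$ around a fundamental polygon. The integrals vanish because all the $A$-periods do. For the last claim, move $P$ around $B_a$. ∎

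**Proposition 2.1.** *We have*
$$\begin{aligned}
\partial_\xi I_a(P_i)&=\langle\xi\omega_aG_i\rangle,&\qquad\partial_\xi\tau_{ab}&=\langle\xi\omega_a\omega_b\rangle,\\
\partial_\xi\log\nu_i&=-\langle\xi\,DG_i\rangle,&\partial_\xi\varepsilon_a&=-\tfrac12\langle\xi\,D\omega_a\rangle,\\
\partial_\xi\log\mathcal E_{ij}&=\langle\xi G_iG_j\rangle,&\partial_\xi\log W&=-\langle\xi\rho\rangle.
\end{aligned}$$

*Proof.* Consider the three pairs
$$(u,\phi)=(\delta I_a,\ \xi\omega_a),\qquad(\delta\log\nu,\ d(\xi\nu)/\nu),\qquad(\delta\log\mathcal E(\cdot,P_j),\ \xi G_j).$$
In each case $u\in R'$; in the third, $u$ is regular at $P_j$ because $\delta$ keeps that point fixed. By (1) and (4), $u+\phi\in t\mathcal O$. By Lemma 2.1, $u$ therefore has value $\langle\phi G_i\rangle$ at $P_i$ and $B_b$-period $\langle\phi\omega_b\rangle$.

This gives the first five formulas. For the second pair, integrate by parts: $\langle\phi\omega\rangle=-\langle\xi D\omega\rangle$. For $i=j$ in the third, note that $-\mathcal E_{ii}$ is the derivative of $\mathcal E(\cdot,P_i)$ at its zero $P_i$.

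Finally, Lemma 2.1 gives $\langle r_a\omega_b\rangle=\delta_{ab}$. So the coefficients of the polar parts of the $r_a$ form the inverse of the matrix defining $W$. Hence
$$\partial_\xi\log W=\sum_a\langle r_a\,\partial_\xi\omega_a\rangle=\sum_a\langle r_a\,d(\delta I_a+\xi\omega_a)\rangle=-\langle\xi\rho\rangle.\qquad∎$$

### 2.3. The twisted Green function

To a kernel $K(z,w)=\big(\frac1{z-w}+a(z)+b(z)(w-z)+\cdots\big)dz$, attach a connection on one-forms and a quadratic differential:
$$D[K]\omega=-\lim_{w\to z}\big(K(z,w)\omega(w)+K(w,z)\omega(z)\big)=\omega'-2a\omega,$$
$$S[K]=2\,d_w(K-G)\big|_{w=z}.$$

**Lemma 2.2.** *Multiplying $K$ by $\exp\int_z^w\omega$ adds $2\omega$ to $D[K]$, and subtracts $D[K]\omega+\omega^2$ from $S[K]$.*

*Proof.* The factor is $1+\omega\,(w-z)+\frac12(\omega'+\omega^2)(w-z)^2+\cdots$. It changes $a$ to $a-\omega$, and $b$ to $b+a\omega-\frac12(\omega'+\omega^2)$. ∎

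The twisted Green function of [EF1] is
$$G^\mu(z,w)=K(z,w)\,\frac{\Theta(\varepsilon-\mu+I(z)-I(w))}{\Theta(\varepsilon-\mu)},\qquad K(z,w)=\frac{\sum_a\partial_a\Theta(\varepsilon)\,\omega_a(z)}{\Theta(\varepsilon+I(z)-I(w))}.$$
We have
$$K(z,w)=\frac{s(z)}{s(w)E(z,w)},\tag{5}$$
since as functions of $w$ both sides have the same divisor, multipliers and residue at $z$. In particular $D[K]=D$.

Put $S=S[K]$, $D^\mu=D[G^\mu]$ and $S^\mu=S[G^\mu]$. For $\lambda\in\mathbb C^g$, put
$$\theta(\lambda)=\Theta(\varepsilon-2\lambda),\qquad H=\sum_a\omega_a\partial_{\lambda_a},\qquad\mathcal H=\tfrac12H^2+DH,$$
where $D$ acts on the coefficients $\omega_a$. We always work where $\theta\neq0$.

**Proposition 2.2.** *We have*
$$D^{2\lambda}=D+\frac{H\theta}\theta,\qquad S^{2\lambda}=S-\frac{\mathcal H\theta}{2\theta},\qquad\langle\xi\,\mathcal H\theta\rangle=4\,\partial_\xi\theta,\tag{6}$$
$$\partial_\xi\log(\beta^2W)=\langle\xi(S-3\rho)\rangle.\tag{7}$$

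*Proof.* By Taylor's formula, $G^{2\lambda}=K\,\theta^{-1}\exp\big(\frac12\int_z^wH\big)\theta$. The first two identities of (6) are thus Lemma 2.2 with $\omega=\frac12H$. The third follows from the heat equation for $\Theta$ and the formulas for $\partial_\xi\tau$ and $\partial_\xi\varepsilon$.

Identity (7) does not involve the $P_i$, so we may assume $n\ge1$. For $\mu=I(P_1)$, we have
$$\bar G(z,w)-\bar G(z,P_1)=G^\mu(z,w)\,\frac{\mathcal E(w,P_1)}{\mathcal E(z,P_1)}.$$
Indeed, as a function of $w$, the difference lies in $H^0(X,\mathcal O_X(gP_0))=\mathbb C$ and vanishes at $P_1$. Lemma 2.2 with $\omega=G_1$ now gives $2\rho=S^\mu-D^\mu G_1-G_1^2$. Substituting (6) and then using Prop. 2.1, we get
$$\begin{aligned}\langle\xi(S-2\rho)\rangle&=2\,\partial_\xi\log\theta\big|_{2\lambda=\mu}+2\sum_ar_a(P_1)\langle\xi\omega_aG_1\rangle+\langle\xi(DG_1+G_1^2)\rangle\\&=\partial_\xi\log\big(\Theta(\varepsilon-I(P_1))^2\,\nu_1^{-1}\,\mathcal E_{11}\big)=\partial_\xi\log\beta^2 .\end{aligned}$$
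Adding the formula for $\partial_\xi\log W$ gives (7). ∎

## 3. Flat sections in the case $N=0$

Let $\bar{\mathfrak g}=\mathfrak{sl}_2$, so that $\kappa=k+2$. Fix $\Lambda_1,\dots,\Lambda_n\in\mathbb C$, with $n\geq0$. Set $\Gamma=\sum_i\Lambda_iG_i$ and $J=H-\Gamma$. For $N=0$, the functional KZB equation of [EF1, EF2] on a function $F(m|\lambda)$ is
$$2\kappa\,\partial_\xi F=\Big\langle\xi\Big(\tfrac12J^2+D^{2\lambda}J+k(S^{2\lambda}-3\rho)\Big)F\Big\rangle.\tag{8}$$
There, $S^{2\lambda}-3\rho$ is written $\bar\omega_{2\lambda}$.

**Theorem 3.1** ([EF2], Thms. 4.1 and 5.1).

1) *The quadratic differential $\bar S=S-3\rho$ is regular on $X-P_0$, and equals $\big(\frac{g(g+5)}2t^{-2}+O(t^{-1})\big)dt^2$ at $P_0$. The function $\alpha=\beta^2W$ of $(X,P_0,v_0)$ has degree $g(g+5)/2$ in $v_0$, and $\partial_\xi\log\alpha=\langle\xi\bar S\rangle$.*

2) *The local solutions of (8) are exactly the functions*
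$$F_\varphi=\frac Z{\theta(\lambda)}\;\varphi\Big(X\,\Big|\,\kappa\lambda-\varepsilon-\tfrac12\sum_i\Lambda_iI(P_i)\Big),\qquad Z=\alpha^{\frac k{2\kappa}}\prod_{i,j}\mathcal E_{ij}^{\frac{\Lambda_i\Lambda_j}{4\kappa}}\prod_i\nu_i^{\frac{\Lambda_i}{2\kappa}},\tag{9}$$
*where $\varphi(X|x)$ is defined locally on $\mathcal M_g\times\mathbb C^g$ and satisfies the heat equation*
$$\partial_\xi\varphi=\frac\kappa4\sum_{a,b}(\partial_\xi\tau_{ab})\,\partial_{x_a}\partial_{x_b}\varphi.\tag{10}$$

*Proof.* 1) The kernel $K$ is invariant when the same deck transformation is applied to $z$ and $w$, so $S$ is single-valued. By (5), it is regular away from $P_0$. The same holds for $\rho$. The equation for $\alpha$ is (7), and its degree is $2g+g(g+1)/2$. The deformation given by $t^{j+1}\partial_t$ fixes $(X,P_0,v_0)$ for $j>0$ and rescales $v_0$ for $j=0$. So (7) also gives the expansion of $\bar S$.

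2) By the Leibniz rule and the first identity of (6),
$$\theta\,\big(\tfrac12J^2+D^{2\lambda}J\big)F=\big(\tfrac12J^2+DJ\big)(\theta F)-(\mathcal H\theta)F.$$
After multiplying (8) by $\theta$, the terms in $\mathcal H\theta$ add up, by (6), to $-(4+2k)F\partial_\xi\theta=-2\kappa F\partial_\xi\theta$. Thus (8) is equivalent to
$$2\kappa\,\partial_\xi(\theta F)=\Big\langle\xi\Big(\tfrac12H^2+(DH-\Gamma H)+\big(\tfrac12\Gamma^2-D\Gamma+k\bar S\big)\Big)(\theta F)\Big\rangle.\tag{11}$$
Let $x=\kappa\lambda-\varepsilon-\frac12\sum_i\Lambda_iI(P_i)$. Prop. 2.1 and (7) say that
$$2\,\partial_\xi x_a=\langle\xi(D\omega_a-\Gamma\omega_a)\rangle,\qquad2\kappa\,\partial_\xi\log Z=\big\langle\xi\big(\tfrac12\Gamma^2-D\Gamma+k\bar S\big)\big\rangle.$$
Any function $F$ can be written $\theta^{-1}Z\varphi(m|x)$. These two identities cancel the terms of order one and zero in (11), and what remains is (10). Since the $\partial_\xi$ span the tangent spaces and $\tau$ depends only on $X$, (10) forces $\varphi$ to depend locally only on $(X,x)$. ∎

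*Remark 1.* Up to a constant factor,
$$Z=\alpha^{\frac k{2\kappa}}\prod_{i<j}\Big(\frac{E(P_i,P_j)}{E(P_0,P_i)E(P_0,P_j)}\Big)^{\frac{\Lambda_i\Lambda_j}{2\kappa}}\prod_iE(P_0,P_i)^{-\frac{\Lambda_i(\Lambda_i+2)}{2\kappa}}\Big(\frac{\Theta(gP_0-P_i-\Delta)}\beta\Big)^{\frac{\Lambda_i}\kappa},$$
which is the prefactor in [EF2]. Our $S$ is also theirs. Indeed, with $\vartheta=\Theta(\varepsilon+I(z)-I(w))$, (5) gives $d_wG=d_wd_z\log\vartheta$, so $S=\vartheta_{zw}\vartheta_{ww}/\vartheta_w^2-\vartheta_{zww}/\vartheta_w$ at $w=z$.

The printed statements need three corrections.

* The heat equation appears with opposite signs in their Thms. 4.1 and 5.1. With their convention $\delta\tau_{ab}=2\pi i\langle\xi\omega_a\omega_b\rangle$, equation (10) is the version of Thm. 5.1.
* The factor $\frac12$ in the argument of $\varphi$ is missing from their Thm. 5.1.
* The function $\beta$ required by this prefactor has degree $g$ in $v_0$, rather than $-g$.

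*Remark 2.* For $g\geq2$, define $\sigma$ by $\Theta(gx-y-\Delta)=W(x)E(x,y)^g\sigma(y)\sigma(x)^{-g}$. Letting $y\to x=P_0$ gives $\beta=\pm W\sigma^{1-g}$. Hence $\alpha=\sigma^{-2(g-1)}W^3$. This is the formula conjectured at the end of sect. 4 of [EF2], with the undetermined factor constant.

## 4. Flat sections in the general case

### 4.1. The integral formula

Let $\mathcal L_\mu$ be the line bundle with multipliers $1$ along $A_a$ and $e^{\mu_a}$ along $B_a$. Let $\mathcal F_N$ be the sheaf of symmetric forms $F(\lambda|z_1,\dots,z_N)$ which, in each variable, are sections of $\Omega_X\otimes\mathcal L_{-2\lambda}$ over $X-P_0$ with at most simple poles at the $P_i$. Set
$$\mathsf h(z)=J(z)+2\sum_lG(z,z_l),\qquad\mathsf f(w,z)=k\,d_zG^{2\lambda}(w,z)-G^{2\lambda}(w,z)\,\mathsf h(z).$$
The sum in $\mathsf h$ always runs over the arguments of the form on which it acts. The connection of [EF1, EF2] on $\mathcal F_N$ is $F\mapsto\delta F-\langle\xi\,\mathsf TF\rangle$, where
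$$2\kappa\,\mathsf T(z)F=\Big(\tfrac12\mathsf h^2+D^{2\lambda}\mathsf h+k(S^{2\lambda}-3\rho)\Big)(z)\,F+2\sum_l\mathsf f(z,z_l)\,F(z,z_1,\dots,\widehat{z_l},\dots,z_N).$$

Add $N$ marked points $y_j$, each with $\Lambda=-2$, and let $F_\varphi$ be a solution (9) for the resulting $n+N$ points. Define $\Phi_0=F_\varphi$ and
$$\Phi_j(z_1,\dots,z_j)=\sum_{l=1}^j\mathsf f_j(y_j,z_l)\,\Phi_{j-1}(z_1,\dots,\widehat{z_l},\dots,z_j),\tag{12}$$
where $\mathsf f_j$ is $\mathsf f$ with $J=H-\sum_{i=1}^n\Lambda_iG_i+2\sum_{j'\ge j}G(\cdot,y_{j'})$.

Regard $F_\varphi$ as a multivalued section of $\mathcal L_{-2\lambda}^{\boxtimes N}$ on the configuration space of the $y_j$ in $X-\{P_0,\dots,P_n\}$. A *twisted cycle* is a finite $N$-chain in this space whose simplices carry branches of $F_\varphi$, and whose boundary vanishes identically in $(m,\lambda)$. It is moved continuously with $m$.

**Theorem 4.1** ([EF2], Thm. 6.1). *For every twisted cycle $C$, the integral $\int_C\Phi_N$, defined for $z_l$ near $P_0$, continues to a flat section of $\mathcal F_N$.*

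### 4.2. Twisted blocks

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. Write $x_j=x[t^j]$ and $x(z)=\sum x_jz^{-j-1}dz$. We use the following induced modules, the affine ones having level $k$.

* At $P_0$, the module $\mathbb V$ generated by $v$, with $f[t^{1-g}\mathcal O]v=h[t\mathcal O]v=e[t^g\mathcal O]v=0$ and $h_0v=(\sum_i\Lambda_i-2N)v$.
* At $P_i$, the Verma module $V_i$ generated by $u_i$, with $fu_i=0$ and $hu_i=-\Lambda_iu_i$.
* At $y_j$, in a local coordinate, the affine module $\mathbb U$ generated by $u$, with $\bar{\mathfrak g}[t\mathcal O]u=f_0u=0$ and $h_0u=2u$.

Let $M_0=\mathbb V\otimes\bigotimes V_i$ and $M=M_0\otimes\mathbb U^{\otimes N}$. The generator $\mathbf v$ of $M$ has total weight zero.

Let $\mathfrak g_\lambda$ be the Lie algebra of meromorphic sections of $\mathcal L_{2\lambda}e\oplus\mathcal O_Xh\oplus\mathcal L_{-2\lambda}f$ with poles only at $P_0$ and the $y_j$. A *twisted block* on $M$ is a family of $\mathfrak g_\lambda$-invariant forms with $\partial_{\lambda_a}\psi=\psi\circ h[r_a]$, where $h[r_a]$ acts on all factors. Twisted blocks on $M_0$ are defined in the same way, without the $y_j$.

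Let $\mathbf u$ be the product of the $u_i$ and of one vector $u$ or $f_{-1}u$ at each $y_j$ that is present. Set $\psi_{\mathbf u}=\psi(\,\cdot\otimes\mathbf u)\in\mathbb V^*$, and include in $J$ the term $2G(\cdot,y_j)$ for each $y_j$ carrying $u$. The next lemma is the computation of [EF1] from which $\mathsf T$ arises; we recall its proof.

**Lemma 4.1.** *Let $\psi$ be a twisted block, with correlation functions $F_p=\psi_{\mathbf u}(e(z_1)\cdots e(z_p)v)$.*

1) *The $F_p$ are meromorphic forms. For a block on $M_0$, they lie in $\mathcal F_p$.*

2) *$\psi_{\mathbf u}\big(f[G^{2\lambda}(w,\cdot)]\,e(z_1)\cdots e(z_p)v\big)=\sum_l\mathsf f(w,z_l)F_{p-1}(z_1,\dots,\widehat{z_l},\dots,z_p)$.*

3) *The correlation functions of $\nabla_\xi\psi$ are $\delta F_p-\langle\xi\,\mathsf TF_p\rangle$.*

*Proof.* The series $F_p$ is symmetric and has poles of order at most $g$ at $P_0$. In each variable, it annihilates the sections of $\mathcal L_{2\lambda}$ over $X-P_0$ that vanish at the $P_i$ and doubly at the $y_j$. Serre duality gives 1).

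The kernel $G$ represents the projection onto $t\mathcal O$ along $R'$. The kernel $G^{2\lambda}$ represents the projection onto $t^{1-g}\mathcal O$ along $H^0(X-P_0,\mathcal L_{-2\lambda})$. The factors of $\mathbf u$ are killed by $f[\mathcal O]$ and $h[t\mathcal O]$. So the definition of a block and Lemma 2.1 give
$$\psi_{\mathbf u}\circ h(z)=J(z)\psi_{\mathbf u}+\psi_{\mathbf u}\circ h[G(z,\cdot)],\qquad\psi_{\mathbf u}\circ f(z)=\psi_{\mathbf u}\circ f[G^{2\lambda}(z,\cdot)].$$
The operators $h[G(z,\cdot)]$ and $f[G^{2\lambda}(z,\cdot)]$ kill $v$. Move them to the right using
$$[h[\phi],e(z)]=2\phi\,e(z),\qquad[h[\phi],h(z)]=2k\,d\phi,\qquad[f[\phi],e(z)]=k\,d\phi-\phi\,h(z).$$
By locality, the order of the currents affects only the domain of expansion. We find that inserting $h(z)$ acts as $\mathsf h(z)$, that inserting $h(z)h(w)$ acts as $\mathsf h(z)\mathsf h(w)+2k\,d_wG(z,w)$, and that 2) holds.

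The kernel of $q$ is $\bar G(z,w)$, up to a term independent of $w$. By Lemma 1.1 applied to $p-p_0$, we have $T_\xi=\langle\xi T\rangle$ with
$$2\kappa\,T(z)=\lim_{w\to z}\big(f(z)e(w)+f(w)e(z)+\tfrac12h(z)h(w)-3k\,d_w\bar G(z,w)\big).$$
By the rules just found and the definitions of $D^{2\lambda}$ and $S^{2\lambda}$, inserting $T(z)$ acts as $\mathsf T(z)$. Now 3) follows from (1) and $[T_\xi,e(z)]=L_\xi e(z)$. ∎

Let $L_{-1}^{(j)}$ be the Sugawara translation operator at $y_j$. Along $\partial_\xi$, we keep the $y_j$ and their coordinates fixed.

**Lemma 4.2.** *There is a unique twisted block $\psi$ on $M$ with $\psi(\mathbf v)=F_\varphi$. It satisfies $\nabla_\xi\psi=0$ and $\partial_{y_j}\psi=\psi\circ L_{-1}^{(j)}$.*

*Proof.* The module $M$ is induced from a character of a subalgebra $\mathfrak p$. Compare $\mathfrak p$ with $\mathfrak g_\lambda$.

* Their $f$-components are complementary, since $\theta\neq0$ means that $\mathcal L_{-2\lambda}((g-1)P_0)$ has no cohomology.
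* Their $h$-components meet in $\mathbb Ch$, and the $h[r_a]$ form a basis of a complement to their sum. The $h[r_a]$ commute, by Lemma 2.1.
* Their $e$-components meet trivially, for degree reasons. Let $\mathfrak n$ be a complement to their sum.

By the Poincaré–Birkhoff–Witt theorem, $M$ is induced, as a $\mathfrak g_\lambda$-module, from the $\mathbb Ch$-module $\operatorname{Sym}(\mathfrak n)\,\mathbb C[h[r_1],\dots,h[r_g]]\mathbf v$. Its coinvariants are the weight zero part of this module, with basis $\prod_ah[r_a]^{n_a}\mathbf v$. So a twisted block is determined by its value on $\mathbf v$.

Let $\psi$ be the invariant form with values $\prod_a\partial_{\lambda_a}^{n_a}F_\varphi$ on this basis. The derivations
$$\partial_{\lambda_a}+\operatorname{ad}h[r_a],\qquad\partial_\xi+\operatorname{ad}T_\xi,\qquad\partial_{y_j}+\operatorname{ad}L_{-1}^{(j)}$$
preserve families of elements of $\mathfrak g_\lambda$. They send $h[r_b]$ to $0$, $h[\delta r_b]$ and $0$, and $\delta r_b\in R$. By (3), $\partial_{\lambda_a}\psi-\psi h[r_a]$ is invariant. It vanishes on the basis, so $\psi$ is a twisted block. It follows likewise that $\nabla_\xi\psi$ and $\partial_{y_j}\psi-\psi L_{-1}^{(j)}$ are twisted blocks, and it suffices to evaluate them on $\mathbf v$.

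The first vanishes on $\mathbf v$ by Lemma 4.1, 3) and Thm. 3.1. For the second, write $y=y_j$ and use
$$\kappa L_{-1}u=(f_{-1}e_0+h_{-1})u=e_0f_{-1}u.\tag{13}$$
Apply $\psi\circ f[G^{2\lambda}(y,\cdot)]=0$ to $e_0^{(j)}\mathbf v$, and apply $\psi\circ h[G(y,\cdot)]=-H(y)\psi$ to $\mathbf v$. With (6), this gives
$$\psi\big((f_{-1}e_0)^{(j)}\mathbf v\big)\,dy=\big(H(y)\theta/\theta-d_y\log\nu\big)F_\varphi,$$
$$\psi\big(h_{-1}^{(j)}\mathbf v\big)\,dy=\Big(H(y)-\sum_{P\neq y}\Lambda_PG(y,P)-2\,d_y\log E(y,P_0)\Big)F_\varphi,$$
where $P$ runs over the $P_i$ and the other $y_{j'}$. By (9), the sum of the right sides is $\kappa\,d_yF_\varphi$. ∎

### 4.3. Proof of Thm. 4.1

With $\psi$ as in Lemma 4.2, define for $\mathbf w\in M_0$
$$\Omega(\mathbf w)=\psi\big(\mathbf w\otimes(f_{-1}u)^{\otimes N}\big)\,dy_1\wedge\dots\wedge dy_N .$$
Let $\mathbf u_j$ carry $f_{-1}u$ at $y_1,\dots,y_j$ and $u$ at the remaining $y$'s. Invariance under $f[G^{2\lambda}(y_j,\cdot)]$ gives
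$$\psi_{\mathbf u_j}\,dy_j=\psi_{\mathbf u_{j-1}}\circ f[G^{2\lambda}(y_j,\cdot)].$$
By Lemma 4.1, 2), the $N$-point correlation function of $\Omega$ is therefore $\Phi_N$.

The tensor $f_{-1}u\,dy$ does not depend on the coordinate. Changing the lift of $y_j$ along $B_a$ composes $\psi$ with $e^{-\lambda_ah_0^{(j)}}$, which multiplies $u$ by $e^{-2\lambda_a}$ and fixes $f_{-1}u$. Thus $\Omega$ depends only, and linearly, on the branch of $F_\varphi$ as a section of $\mathcal L_{-2\lambda}^{\boxtimes N}$. Set $\Psi=\int_C\Omega$.

For $\phi$ regular at $y$, both $f[\phi]$ and $h[\phi]$ kill $f_{-1}u$. From (13) and $e_1f_{-1}u=\kappa u$, we get
$$e[\phi]\,f_{-1}u=\kappa\big(\phi(y)L_{-1}u+\phi'(y)u\big).\tag{14}$$
Let $x\in\mathfrak g_\lambda$ have poles only at $P_0$, and let $\phi$ be its $e$-component. Invariance of $\psi$, (14) and Lemma 4.2 give
$$\Omega(x\mathbf w)=-\kappa\sum_j\partial_{y_j}\Big(\phi(y_j)\,\psi\big(\mathbf w\otimes(f_{-1}u)^{\otimes(j-1)}\otimes u\otimes(f_{-1}u)^{\otimes(N-j)}\big)\Big)\,dy_1\wedge\dots\wedge dy_N .$$
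This form is exact. Since $\phi$ is a section of $\mathcal L_{2\lambda}$, the displayed primitive also depends only, and linearly, on the branch of $F_\varphi$. By Stokes' formula, $\Psi(x\mathbf w)=0$.

The equations $\partial_{\lambda_a}\psi=\psi\circ h[r_a]$ and $\nabla_\xi\psi=0$ pass to $\Omega$, since $h[r_a]$ kills $f_{-1}u$ and $T_\xi$ acts only on $\mathbb V$. They then pass to $\Psi$, since $C$ has no boundary. So $\Psi$ is a flat twisted block on $M_0$. By Lemma 4.1, its correlation function $\int_C\Phi_N$ is a flat section of $\mathcal F_N$. ∎

*Remark 3.* The form $\Phi_N$ results from inserting $\prod_jf[G^{2\lambda}(y_j,\cdot)]\prod_le(z_l)$, so it is the integrand constructed in [EF2]. The recursion printed in sect. 6.2.1 there agrees with (12) for $N=1$. For $N>1$ it should be replaced by (12), in which $\mathsf h$ contains the terms $2G(z,z_l)$ and only the points $y_{j'}$ with $j'\ge j$.
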